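\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
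\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\title{Diffusion approximation and interchange of limits\\
for all $\alpha$-fair bandwidth-sharing policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the flow-level model of a bandwidth-sharing network under a weighted
$\alpha$-fair policy, in heavy traffic. Shah, Tsitsiklis and Zhong
[\emph{Ann. Appl. Probab.} \textbf{24} (2014) 76--113] justified the diffusion
approximation in steady state for $\alpha=1$, and later extensions have kept this
restriction. We treat every $\alpha>0$, with arbitrary weights, any number of
resources, and no local traffic condition.

Over finite time intervals, we prove that the scaled workload converges to a
reflecting Brownian motion in a cone with curved faces. This establishes the
conjecture of Kang, Kelly, Lee and Williams
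[\emph{Ann. Appl. Probab.} \textbf{19} (2009) 1719--1780] for every initial
distribution that gives no mass to the cusps of the cone, and in particular for a
network that starts empty. The main step is a uniqueness theorem for the limit.

In steady state, we prove an exponential tail bound on the diffusion scale. We deduce
that the scaled stationary distributions converge, with all their moments, to the
unique stationary distribution of the limit.
\end{abstract}

\section{Introduction}

This paper concerns a heavily loaded network whose bandwidth is divided among flows
by a weighted $\alpha$-fair policy. We show that, for every $\alpha>0$, the scaled
vector of flow counts is approximated by a function of a reflecting Brownian motion,
both over finite time intervals and in steady state. The steady-state result extends
the interchange-of-limits theorem of Shah, Tsitsiklis and Zhong \cite{STZ} from
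$\alpha=1$ to the whole family of policies.

We first review what is known, and then describe the new results and the ideas behind
them.

\subsection{Background}

The flow-level model is due to Roberts and Massouli\'e \cite{RM}, and the
$\alpha$-fair policies to Mo and Walrand \cite{MW}. Bonald and Massouli\'e \cite{BM}
showed that the network is stable whenever each resource is underloaded. Kelly and
Williams \cite{KW} found the invariant manifold of the critical fluid model. Kang,
Kelly, Lee and Williams \cite{KKLW} then proved multiplicative state space collapse
for all $\alpha>0$. They conjectured \cite[Conjecture~5.1]{KKLW} that the scaled
workload converges to a semimartingale reflecting Brownian motion (SRBM) in a certain
cone. They proved this for $\alpha=1$ under the \emph{local traffic condition}, which
asks that every resource carry a route that uses no other resource.

Shah, Tsitsiklis and Zhong \cite{STZ} obtained full state space collapse for
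$\alpha\ge1$, and exponential tail bounds in steady state for all $\alpha$. If $\eps$
is the distance from critical load, their bounds take effect at queue sizes of order
$1/\eps$ when $\alpha\ge1$, but only at order $\eps^{-1/\alpha}$ when $\alpha<1$.
Their Theorem~7.6 states that the scaled stationary distributions converge to that of
the diffusion, provided that $\alpha=1$, the local traffic condition holds, and the
diffusion has a unique stationary distribution.

The case $\alpha=1$ is now well understood. Ye and Yao \cite{YY12,YY16} proved the
diffusion limit and the interchange of limits with a full-rank condition in place of
local traffic. For equal weights and a class of phase-type file sizes, the diffusion
limit is due to Vlasiou, Zhang and Zwart \cite{VZZ}, and the interchange of limits to
Wang, Maguluri, Srikant and Ying \cite{WMSY}.

The obstacle for $\alpha\ne1$ is geometric. When $\alpha=1$, or when there are at
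most two resources, the cone is polyhedral, and the uniqueness theory of Taylor and
Williams \cite{TW} and Dai and Williams \cite{DaW} is available. Otherwise its faces
are in general curved, need not be $C^2$, and may meet in cusps. The closest result
that we know is due to Costantini \cite{Co}. Building on \cite{DI} and \cite{CK24},
she gives sufficient conditions for uniqueness in a piecewise $C^2$ cone. She verifies
them for a linear network with $\alpha\ge2$ and a restricted range of rates, and
leaves the convergence of the network open. Uniqueness in planar cusps was proved by
Costantini and Kurtz \cite{CK18}.

\subsection{Our contributions}

We work with the Markovian model of \cite{STZ}, for any $\alpha>0$, any weights, and
any incidence matrix of full row rank.

For the transient regime, we prove that the SRBM exists, and that it is unique in law
from every starting point other than a cusp point. From such starting points it never
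visits a cusp. We also prove full state space collapse, including the case $\alpha<1$,
and obtain the conjectured diffusion limit. One case of the conjecture is not settled:
if the limiting initial state lies on a cusp, we prove only tightness and that every
limit point is an SRBM.

For the stationary regime there is no such exception. We prove an exponential tail
bound at the scale $1/\eps$, the existence and uniqueness of the stationary
distribution of the SRBM, and the interchange of limits with convergence of all
moments. Thus none of the three provisos of \cite[Theorem~7.6]{STZ} is needed.

The uniqueness proof compares two exponents. If two solutions differ, the difference
of their resolvents has a positive maximum at a point on an edge of the cone. We
magnify the cone at that point. A Liouville theorem for the magnified cone shows that
each resolvent varies by $O(s^{\gamma})$ at distance $s$. An escape estimate shows that
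their difference falls by at least a multiple of $s^{\gamma'}$. A spectral gap allows
us to take $\gamma'<\gamma$, which is a contradiction. To run this argument by
induction, we construct a class of cones that is closed under magnification.

Several ingredients are borrowed. The analysis of a vertex through a killed chain on
concentric spheres goes back to Bass and Pardoux \cite{BP}, and was used in
\cite{KwW,TW}. We follow the version of Costantini and Kurtz \cite{CK24}, who also
relate the semimartingale property to a hitting exponent below one. Deducing
regularity from a Liouville theorem is a standard method for elliptic equations
\cite{Si,Se}, and the induction resembles Federer's dimension reduction. Smooth
homogeneous Lyapunov functions for SRBMs originate with Dupuis and Williams
\cite{DuW}. The passage from tightness to the interchange of limits follows
\cite{GZ,STZ}.

\subsection{Organization}

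Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} states the
results. Section~\ref{sec:geometry} describes the workload cone and its
magnifications. Section~\ref{sec:transient} proves state space collapse and
tightness, and Section~\ref{sec:unique} proves uniqueness of the limit.

The remaining sections concern the steady state. Section~\ref{sec:tail} contains a
drift inequality and the tail bound, and Section~\ref{sec:interchange} the
interchange of limits. Section~\ref{sec:conclusion} closes with open questions.

\section{Model and notation}\label{sec:model}

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $|x|_1$ for the $\ell^1$ norm, $e_j$ for the
unit vectors, $\mathbf1$ for the vector of ones, $B(x,s)$ for an open ball, and $\vol$
for Lebesgue measure. For $J\subset\{1,\dots,d\}$, $\R_+^J$ is the set of nonnegative
vectors in $\R^d$ that vanish outside $J$. The letters $K$ and $c$ denote positive
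finite constants that may change from line to line. A sequence of processes is
\emph{$C$-tight} if it is tight and its limit points have continuous paths.

Closed sets $S^m$ \emph{converge} to $S$ if each point of $S$ is a limit of points
$x^m\in S^m$, and each limit of such points along a subsequence lies in $S$. The empty
set is allowed, and is at infinite distance from every point. This (Kuratowski)
convergence is metrizable.

\subsection{Flow-level network model}

\paragraph{The model.}
There are $d$ resources with capacities $C=(C_j)>0$, and $I$ routes. The $d\times I$
incidence matrix $A$ has entries in $\{0,1\}$, nonzero columns $a_i$, and rank $d$.
Fix $\alpha>0$ and weights $\kappa_i>0$, and put $\beta=1/\alpha$. Given flow counts
$n\in\R_+^I$, the allocation $\Lambda(n)$ gives nothing to empty routes and maximizes
\[
\sum_{i:\,n_i>0}\kappa_in_i^\alpha\frac{\Lambda_i^{1-\alpha}}{1-\alpha}
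\qquad\text{subject to } A\Lambda\le C,\ \Lambda\ge0.
\]
When $\alpha=1$, the fraction is replaced by $\log\Lambda_i$. By
\cite[Proposition~2.1]{KKLW}, $\Lambda(sn)=\Lambda(n)$ for $s>0$, the function
$\Lambda_i$ is continuous where $n_i>0$, and for each $n$ there is $q\in\R_+^d$ such
that $\Lambda=\Lambda(n)$ satisfies
\begin{equation}\label{eq:kkt}
n_i=\Lambda_i\bigl(\ip{a_i,q}/\kappa_i\bigr)^\beta\ \text{ for all } i,
\qquad A\Lambda\le C,\qquad \ip{q,C-A\Lambda}=0.
\end{equation}

We consider a sequence of networks, indexed by $r\to\infty$, that share
$A,C,\kappa,\alpha$. In the $r$th network, the Markov process $N^r$ jumps from $n$ to
$n+e_i$ at rate $\nu_i^r$, and to $n-e_i$ at rate $\mu_i^r\Lambda_i(n)$. Let
$\rho_i^r=\nu_i^r/\mu_i^r$ and $M^r=\diag(\mu^r)$. The following assumption is in force
throughout.

\begin{assumption}[Heavy traffic]
As $r\to\infty$, $\nu^r\to\nu>0$, $\mu^r\to\mu>0$, and
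$r(C-A\rho^r)\to\theta\in\R^d$.
\end{assumption}

Put $\rho_i=\nu_i/\mu_i$ and $M=\diag(\mu)$, so that $A\rho=C$. The scaled processes
are
\[
\hat N^r(t)=N^r(r^2t)/r,\qquad \hat W^r(t)=A(M^r)^{-1}\hat N^r(t).
\]

\paragraph{The workload cone.}
For $q\in\R_+^d$, let $n_i(q)=\rho_i(\ip{a_i,q}/\kappa_i)^\beta$. Let
$w(n)=AM^{-1}n$. The invariant manifold, the workload cone, and their faces are
\[
\cM=\{n(q):q\ge0\},\quad \cM_j=\{n(q):q\ge0,\ q_j=0\},\quad
\cW=w(\cM),\quad \cW_j=w(\cM_j).
\]
Define
\[
F(n)=\frac1{\alpha+1}\sum_i\frac{\kappa_i|n_i|^{\alpha+1}}{\mu_i\rho_i^\alpha},
\qquad \Phi(w)=\min\{F(n):n\ge0,\ w(n)\ge w\},
\]
and let $\Delta(w)$ be the minimizer. The lifting map $\Delta$ is continuous on
$\R_+^d$, and $n\in\cM$ if and only if $n=\Delta(w(n))$
\cite[Proposition~4.1, Theorem~4.1]{KKLW}.

\paragraph{The diffusion.}
Let $\Gamma=2AM^{-1}\diag(\nu)M^{-1}A^T$, which is positive definite.

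\begin{definition}
Let $\cG\subset\R^d$ be closed, with closed subsets $\cG_1,\dots,\cG_d$. Continuous
paths $(w,u)$ solve the \emph{Skorohod problem} in $\cG$ with input $x$ if $w=x+u$
stays in $\cG$, $u(0)=0$, and each $u_j$ is nondecreasing and increases only when
$w\in\cG_j$. A process $W$ is an \emph{SRBM in $\cG$ with drift $-\theta$} if there are
a filtration, a Brownian motion $X$ for that filtration with $X(0)=0$, drift $-\theta$
and covariance $\Gamma$, and a process $U$, such that $(W,U)$ is adapted and solves the
Skorohod problem with input $W(0)+X$.
\end{definition}

\begin{definition}
A point $x\in\cG$ is a \emph{cusp point} if $\eps^{-d}\vol(\cG\cap B(x,\eps))\to0$ as
$\eps\downarrow0$. Otherwise it is \emph{regular}.
\end{definition}

The origin and the interior points of $\cW$ are regular. We shall see that all points
of $\cW$ are regular if $\alpha=1$, or if $\alpha>1$ and the local traffic condition
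holds.

\subsection{A selection theorem}

We use Krylov's theorem on Markov selections \cite{Kr73}, \cite[Section~12.2]{SV}. It
is phrased there for martingale problems, and its proof uses only the properties
listed below. See \cite{CK19} for its use with reflecting diffusions.

\begin{proposition}\label{prop:selection}
Let $\cG\subset\R^d$ be closed. For $x\in\cG$, let $\cS(x)$ be a nonempty convex set of
laws of continuous paths $W$ in $\cG$ that start at $x$. Suppose that
$\bigcup_{x\in Q}\cS(x)$ is compact for each compact $Q\subset\cG$, and that for every
law in $\cS(x)$ and bounded stopping time $\tau$:
\begin{enumerate}
\item[(i)] the conditional law of $W(\tau+\cdot)$ given the past is almost surely in
$\cS(W(\tau))$;
\item[(ii)] replacing that conditional law by a measurably chosen member of
$\cS(W(\tau))$ gives a law in $\cS(x)$.
\end{enumerate}
Then, for each $\delta>0$ and bounded continuous $g$, there is a Borel strong Markov
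family $(\PP_x)$ such that, for every $x$, $\PP_x$ maximizes
$\E\int_0^\infty e^{-\delta t}g(W(t))\,dt$ over $\cS(x)$.
\end{proposition}

\section{Summary of results}\label{sec:results}

All three theorems hold for every $\alpha>0$ and all weights, without the local
traffic condition.

\subsection{Transient regime}

\begin{theorem}[Diffusion approximation]\label{thm:diffusion}
Suppose that $\hat N^r(0)$ converges in distribution to a random vector $N_0$ with
values in $\cM$.
\begin{enumerate}
\item[(a)] The sequence $(\hat W^r,\hat N^r)$ is $C$-tight. Every limit point has the
form $(W,\Delta(W))$, where $W$ is an SRBM in $\cW$ with drift $-\theta$. In
particular, for every $T$,
\[
\sup_{t\le T}|\hat N^r(t)-\Delta(\hat W^r(t))|\to0\qquad\text{in probability}.
\]
\item[(b)] The SRBM in $\cW$ started from a regular point is unique in law and never
visits a cusp point.
\end{enumerate}
Consequently, $(\hat W^r,\hat N^r)$ converges in distribution whenever $w(N_0)$ is
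almost surely regular.
\end{theorem}

\subsection{Stationary regime}

If $\theta>0$ componentwise, then $A\rho^r<C$ for large $r$, and $N^r$ is positive
recurrent \cite{BM,KW}. Let $\pi^r$ be the stationary distribution of $\hat N^r$.

\begin{theorem}[Exponential tail bound]\label{thm:tail}
If $\theta>0$, there are $c,K>0$ such that $\int e^{c|n|}\,\pi^r(dn)\le K$ for all
sufficiently large $r$.
\end{theorem}

\begin{theorem}[Interchange of limits]\label{thm:interchange}
If $\theta>0$, the SRBM in $\cW$ with drift $-\theta$ has a unique stationary
distribution $\hat\eta$. From every regular starting point, the law of $W(t)$ converges
to $\hat\eta$ in total variation. Let $\hat\pi$ be the image of $\hat\eta$ under
$\Delta$. Then $\pi^r\to\hat\pi$ weakly, and all moments converge.
\end{theorem}

For networks that start empty and bounded continuous $g$, the theorems give
\[
\lim_{r\to\infty}\lim_{t\to\infty}\E g(\hat N^r(t))
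=\lim_{t\to\infty}\lim_{r\to\infty}\E g(\hat N^r(t))=\int g\,d\hat\pi.
\]

\section{Geometry of the workload cone}\label{sec:geometry}

The cone $\cW$ is the image of a polyhedral cone under a map that acts separately on
each route and then applies $A$. In this section we show that this structure survives
magnification, and we extract from it one inequality that controls the reflection.

\subsection{The key lemma}

The following sign argument is a variant of the one used by Stewart \cite{St} and Todd
\cite{To} to bound weighted projections.

\begin{lemma}\label{lem:sign}
There is a constant $H$, depending only on $A$, with the following property. Let
$v\in\R^d$, $u\in\R_+^d$ and $z\in\R^I$. Suppose that $v_j\ge0$ whenever $u_j>0$, and
$z_i\ip{a_i,v}>0$ whenever $z_i\ne0$. Then $|z|+|u|\le H|Az+u|$.
\end{lemma}

\begin{proof}
The pairs $(z,u)$ allowed for a given $v$ form a closed cone, which depends only on the
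signs of the entries of $v$ and $A^Tv$. On this cone,
$\ip{v,Az+u}=\sum_iz_i\ip{a_i,v}+\ip{v,u}$ is positive unless $z=0$. So $Az+u=0$ forces
$z=0$, and then $u=0$. Compactness of the unit sphere gives a constant for each of the
finitely many sign patterns.
\end{proof}

\subsection{A class of domains}

Call a tuple $(P;P_1,\dots,P_d)$ of subsets of $\R^I$ \emph{elementary} if it is the
image of $\R_+^d$ and its facets $\{q_j=0\}$ under a map $q\mapsto DA^T(q-q^0)$, where
$q^0\ge0$ and $D$ is diagonal with positive diagonal entries. Call a tuple
\emph{admissible} if it is a limit of elementary tuples. Admissibility is preserved by
limits. It is also preserved by the maps $\xi\mapsto D(\xi-\xi^0)$ with $\xi^0\in P$,
as one sees by approximating $\xi^0$ in the elementary tuples.

\begin{lemma}\label{lem:tuple}
Let $(P;P_1,\dots,P_d)$ be admissible, with $\dim P=d$.
\begin{enumerate}
\item[(a)] The relative boundary of $P$ is $\bigcup_jP_j$, and
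$\dim(P_j\cap P_k)\le d-2$ for $j\ne k$.
\item[(b)] Let $\xi$ be in the relative interior of $P$, and let $\xi^0\in P$. There is
$v\in\R^d$ such that $v_j\ge0$ whenever $\xi^0\in P_j$, and
$(\xi_i-\xi_i^0)\ip{a_i,v}>0$ whenever $\xi_i\ne\xi_i^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take approximating elementary tuples. The set $P^m$ spans a $d$-dimensional subspace
$E^m$, on which $q_j$ is an affine function. Let $\ell_j^m$ be the positive multiple of
$q_j$ with unit gradient. Along a subsequence, $E^m$ converges to a subspace $E$, the
gradients converge, and $\ell_j^m(0)$ converges in $[0,\infty]$. If the last limit is
infinite, then $P_j$ is empty and we ignore $j$. Otherwise we obtain a nonconstant
affine function $\ell_j$ on $E$, nonnegative on $P$ and zero on $P_j$. If all $\ell_j$
are positive at $\xi\in E$, the projection of $\xi$ on $E^m$ eventually lies in $P^m$.
Hence the relative interior of $P$ is exactly the set where all $\ell_j$ are positive.

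(a) It follows that $P_j$ lies in the relative boundary. Conversely, every
neighborhood of a relative boundary point meets both $P^m$ and $E^m\setminus P^m$ for
large $m$, and therefore meets $\bigcup_jP_j^m$. So the point lies in some $P_j$.

Let $P_j$ and $P_k$ be nonempty, with $j\ne k$. Fix a relative interior point $\xi$,
and points $\xi^m\in P^m$ that converge to it. The affine function
$\ell_j^m/\ell_j^m(\xi^m)-\ell_k^m/\ell_k^m(\xi^m)$ is nonconstant and vanishes at
$\xi^m$. It is nonpositive on $P_j^m$ and nonnegative on $P_k^m$. Normalize its
gradient and take a limit point. This gives a hyperplane of $E$ that contains $\xi$ and
$P_j\cap P_k$. It differs from $\{\ell_j=0\}$, which also contains $P_j\cap P_k$.

(b) Take points of $P^m$ that converge to $\xi$ and $\xi^0$, with preimages $q^m$ and
$q^{0,m}$. If $\xi^0\in P_j$, then $\ell_j(\xi)>0=\ell_j(\xi^0)$, so eventually
$q_j^m>q_j^{0,m}$. Thus $v=q^m-q^{0,m}$ has both properties for large $m$.
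\end{proof}

\begin{definition}
A \emph{domain} is a tuple of cones $\cG=\Psi(P)$, $\cG_j=\Psi(P_j)$ in $\R^d$,
obtained as follows. The tuple $(P;P_1,\dots,P_d)$ is admissible, $P$ is a polyhedral
cone of dimension $d$, and each $P_j$ is a polyhedral cone or is empty. The map is
$\Psi(\xi)=Af(\xi)$, where $f(\xi)=(f_i(\xi_i))_i$ and each coordinate is either
\emph{linear}, $f_i(s)=b_is$, or of \emph{power type},
$f_i(s)=b_i\operatorname{sgn}(s)|s|^\beta$, with $b_i>0$.
\end{definition}

The workload cone is a domain: take $P=A^T\R_+^d$, all coordinates of power type, and
$b_i=\rho_i\mu_i^{-1}\kappa_i^{-\beta}$. For $x\in\cG$, let $J(x)=\{j:x\in\cG_j\}$.

\begin{lemma}\label{lem:domain}
In any domain, $\Psi$ is a homeomorphism from $P$ onto the closed set $\cG$. The
interior of $\cG$ is connected and dense in $\cG$, and $\partial\cG=\bigcup_j\cG_j$.
Moreover,
\begin{equation}\label{eq:key}
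|u|\le H|x-x_0+u|\qquad\text{for all } x,x_0\in\cG,\ u\in\R_+^{J(x_0)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\ge0$ be supported on $\{j:\xi^0\in P_j\}$. Each $f_i$ is strictly increasing, so
Lemmas~\ref{lem:sign} and~\ref{lem:tuple}(b) give
\begin{equation}\label{eq:inverse}
|f(\xi)-f(\xi^0)|+|u|\le H|\Psi(\xi)-\Psi(\xi^0)+u|
\end{equation}
for $\xi$ in the relative interior of $P$, and by continuity for all $\xi\in P$. Taking
$u=0$ shows that $\Psi$ is injective and proper on $P$, and \eqref{eq:key} follows.
Invariance of domain, applied to $\Psi$ and its inverse, shows that $\Psi$ maps the
relative interior of $P$ onto $\Int\cG$. Now use Lemma~\ref{lem:tuple}(a).
\end{proof}

We record a consequence. For a nonempty closed set $Z\subset\bigcap_{j\in J}\cG_j$, let
$\psi_Z(x)=\dist(x,Z-\R_+^J)$. This function is $1$-Lipschitz and nondecreasing in the
directions of $\R_+^J$, and \eqref{eq:key} gives
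\begin{equation}\label{eq:psi}
\psi_Z(x)\le\dist(x,Z)\le(1+H)\psi_Z(x),\qquad x\in\cG.
\end{equation}

\subsection{Strata and tangent domains}

Consider the following linear forms on the span of $P$: the power-type coordinates, and
finitely many forms whose nonnegativity defines $P$ or one of the nonempty $P_j$. Their
sign patterns partition $P$ into relatively open \emph{cells}. The images of the cells
under $\Psi$ are the \emph{strata} of $\cG$. On a cell, each power-type coordinate is
either always zero or never zero. So $\Psi$ is smooth there, and by \eqref{eq:inverse}
it is an embedding. Each stratum $S$ is therefore a smooth manifold on which $J(\cdot)$
is constant. Each point of $S$ has a neighborhood that meets no other stratum of
dimension at most $\dim S$. The boundary $\partial\cG$ is a union of strata of
dimension less than $d$, and has volume zero.

The common kernel of the forms is the unique cell of least dimension. It is the largest
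subspace on which the power-type coordinates vanish and along which $P$ and all $P_j$
are invariant. We call its image the \emph{spine} of $\cG$. The spine is a linear
subspace, translation along it preserves $\cG$ and all $\cG_j$, and its points are
regular.

\begin{lemma}\label{lem:tangent}
Let $x$ lie in a stratum $S$. As $\eps\downarrow0$, the sets $(\cG-x)/\eps$ and
$(\cG_j-x)/\eps$ converge to limits $\cT$ and $\cT_j$. Either all points of $S$ are cusp
points, or all are regular. In the second case:
\begin{enumerate}
\item[(a)] $(\cT;\cT_1,\dots,\cT_d)$ is a domain, called the \emph{tangent domain} at
$x$, whose spine contains the tangent space of $S$ at $x$;
\item[(b)] each compact subset of $\Int\cT$ lies in the interior of $(\cG-x)/\eps$ for
small $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=\Psi(\xi^0)$. Let $D_\eps$ be diagonal, with entry $\eps^\alpha$ at the
power-type coordinates where $\xi_i^0=0$, and entry $\eps$ elsewhere. Then, locally
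uniformly in $\xi$,
\[
\eps^{-1}\bigl(f(\xi^0+D_\eps\xi)-f(\xi^0)\bigr)\to f^*(\xi),
\]
where $f_i^*=f_i$ at the coordinates of the first kind, and $f_i^*(s)=f_i'(\xi_i^0)s$ at
the others.

Near the origin, each of $P-\xi^0$ and $P_j-\xi^0$ coincides with a polyhedral cone $Q$
or with the empty set. The cone $Q$ depends only on the cell of $\xi^0$, and is
invariant along the span of that cell. If $\alpha=1$, then $D_\eps^{-1}Q=Q$. Otherwise
write $\xi=(\xi',\xi'')$, where $\xi'$ collects the coordinates at which $D_\eps$ has
entry $\eps^{\max(1,\alpha)}$. With $t=\eps^{-|\alpha-1|}\to\infty$,
\begin{equation}\label{eq:limitcone}
D_\eps^{-1}Q=\{(t\xi',\xi''):\xi\in Q\}\ \longrightarrow\
\{\xi':\xi\in Q\}\times\{\xi'':(0,\xi'')\in Q\}.
\end{equation}
Indeed, limit points lie in the product because $Q$ and its projection are closed.
Conversely, if $\zeta\in Q$ and $(0,\xi'')\in Q$, then the point
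$\zeta/t+(0,\xi'')\in Q$ is sent to $(\zeta',\xi''+\zeta''/t)$.

So the tuple $D_\eps^{-1}(P-\xi^0)$, $D_\eps^{-1}(P_j-\xi^0)$ converges to an admissible
tuple $(P^*;P_j^*)$ of polyhedral cones or empty sets, which depends only on $S$. By
\eqref{eq:inverse} and the monotonicity of the $f_i$, bounded sequences in
$(\cG-x)/\eps$ come from bounded sequences in $D_\eps^{-1}(P-\xi^0)$. Hence the limits
$\cT=Af^*(P^*)$ and $\cT_j=Af^*(P_j^*)$ exist. Being limits as $\eps\downarrow0$, they
are invariant under dilations.

If $\dim P^*<d$, then $\cT$ is a finite union of smooth images of manifolds of dimension
less than $d$. It is a closed null set, so $x$ is a cusp point. If $\dim P^*=d$, then
$\cT$ is a domain. The matrix $D_\eps$ acts as a scalar on the span of the cell, so the
limit tuple is invariant along that span. This proves (a). A closed ball in $\Int\cT$ is
disjoint from all $\cT_j$. For small $\eps$ it therefore meets $(\cG-x)/\eps$ but not its
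boundary. This proves (b), and shows that $x$ is regular.
\end{proof}

The proof shows that $\cW$ has no cusp points when $\alpha=1$. The same holds for
$\alpha>1$ under local traffic. In that case $Q=A^T\{v:v_j\ge0\text{ for }j\in J(x)\}$,
and the two factors in \eqref{eq:limitcone} have dimensions $\#J(x)$ and $d-\#J(x)$.

\section{Transient analysis ($\alpha>0$)}\label{sec:transient}

We first prove a compactness lemma for the Skorohod problem in any domain. We then prove
state space collapse, and combine the two to obtain Theorem~\ref{thm:diffusion}(a).

\subsection{A compactness lemma}

The next lemma takes the place of the invariance principle of Kang and Williams
\cite{KaW}. Its proof uses the time change from Kurtz's theory of constrained processes;
see \cite{CK19}.

\begin{lemma}\label{lem:compact}
Let $\cG$ be a domain.
\begin{enumerate}
\item[(a)] A solution of the Skorohod problem with constant input is constant.
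\item[(b)] Let $w^m=x^m+u^m$ on $[0,T]$. Suppose that the $x^m$ are right-continuous and
converge uniformly to a continuous path $x$, and that the $u^m$ are continuous and
nondecreasing with $u^m(0)=0$. Put $t_R^m=T\wedge\inf\{t:|w^m(t)|>R\}$, and suppose that
for every $R$,
\begin{equation}\label{eq:errors}
\sup_{t<t_R^m}\dist(w^m(t),\cG)
+\sum_j\int_0^{t_R^m}\bigl(1\wedge\dist(w^m,\cG_j)\bigr)\,du_j^m\to0.
\end{equation}
Then a subsequence of $(w^m,u^m)$ converges uniformly to a solution with input $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $u(t_1)\ne0$, and let $t$ be the first time at which $u$ equals
$u(t_1)$. For $s<t$ close to $t$, we have $u(t)-u(s)\in\R_+^{J(w(t))}$. Apply
\eqref{eq:key} with $x=w(s)$ and $x_0=w(t)$. It gives $u(s)=u(t)$, a contradiction.

(b) Let $t^m(\cdot)$ be the inverse of $t\mapsto t+|u^m(t)|_1$, held constant after
$s^m=T+|u^m(T)|_1$. The functions $t^m$ and $u^m\circ t^m$ are $1$-Lipschitz. Along a
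subsequence they converge locally uniformly to $\bar t$ and $\bar u$, and
$s^m\to\bar s\le\infty$. By \eqref{eq:errors}, $(x\circ\bar t+\bar u,\bar u)$ solves the
Skorohod problem with the bounded input $x\circ\bar t$. Also
$\bar t(s)+|\bar u(s)|_1=s$ for $s<\bar s$.

If $\bar s=\infty$, take a limit point $u$ of the paths $\bar u(k\,\cdot)/k$ as
$k\to\infty$. Since $\cG$ and the $\cG_j$ are cones, $(u,u)$ is a solution with zero
input and $|u(s)|_1=s$. This contradicts (a), so $\bar s<\infty$. By (a) again, $\bar t$
is strictly increasing on $[0,\bar s]$. Hence $u^m\to\bar u\circ\bar t^{-1}$ uniformly.
\end{proof}

Part (b) extends to random paths. If the inputs are $C$-tight and \eqref{eq:errors} holds
in probability, then $(w^m,x^m,u^m)$ is $C$-tight, and its limit points solve the
Skorohod problem. To see this, pass to a subsequence and use Skorohod's representation to
make the inputs and the errors converge almost surely. Then $\{u^m\}$ is almost surely
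relatively compact, which implies tightness.

\begin{corollary}\label{cor:compact}
Let $\cG$ be a domain, and let $x_0$ be a regular point with tangent domain $\cT$.
\begin{enumerate}
\item[(a)] The laws of SRBMs in $\cG$ with a given drift, started from points of a
compact set, form a compact set.
\item[(b)] Let $W^m$ be driftless SRBMs in $\cG$, let $\eps_m\to0$, and suppose that
$(W^m(0)-x_0)/\eps_m\to x$. Then the processes $(W^m(\eps_m^2\,\cdot)-x_0)/\eps_m$ are
tight, and their limit points are driftless SRBMs in $\cT$ started from $x$.
\item[(c)] There are $\eps_0,K>0$ such that every solution of the Skorohod problem
satisfies
\begin{equation}\label{eq:linear}
\eps_0\wedge\sup_{s\le t}|w(s)-x_0|\le K\sup_{s\le t}|x(s)-x_0|.
\end{equation}
If $x_0=0$, one may take $\eps_0=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:compact} in $\cG$ and in $\cT$, since
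independence of the Brownian increments from the past is preserved by weak limits.
Suppose that (c) fails with $\eps_0=1/m$ and $K=m$, for each $m$, and let $\eps_m$ be the
left side of \eqref{eq:linear}. Stop the path when $|w-x_0|=\eps_m$, reparametrize it by
$[0,1]$, and magnify it by $1/\eps_m$ around $x_0$. Lemma~\ref{lem:compact}(b) yields a
solution in $\cT$ with zero input and $|w(1)|=1$, contrary to
Lemma~\ref{lem:compact}(a). The last assertion follows by scaling.
\end{proof}

\subsection{Dissipation and unused capacity}

Define
\[
\cD(n)=-\ip{\nabla F(n),\nu-M\Lambda(n)}
=\sum_i\kappa_i(n_i/\rho_i)^\alpha(\Lambda_i(n)-\rho_i).
\]
This function is continuous, because $\Lambda_i$ is bounded and is continuous where
$n_i>0$. Let $\cN_j$ be the closure of the set of $n\in\R_+^I$ with
$(A\Lambda(n))_j<C_j$. The first assertion below is known from \cite{KW}. The second is
what allows us to do without local traffic.

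\begin{lemma}\label{lem:idle}
The function $\cD$ is nonnegative, and positive outside $\cM$. Moreover,
$\cN_j\cap\cM\subset\cM_j$.
\end{lemma}

\begin{proof}
Let $(n,\Lambda,q)$ be any nonnegative vectors that satisfy \eqref{eq:kkt}. Put $p=A^Tq$
and $\hat p_i=\kappa_i(n_i/\rho_i)^\alpha$. Then
$\rho_i\hat p_i^\beta=\Lambda_ip_i^\beta$, so $(\hat p_i-p_i)(\Lambda_i-\rho_i)>0$ unless
$\hat p_i=p_i$. Since $\ip{p,\Lambda-\rho}=\ip{q,A\Lambda-C}=0$, we obtain
\begin{equation}\label{eq:dissipation}
\ip{\hat p,\Lambda-\rho}\ge0,\qquad\text{with equality only if }\hat p=A^Tq.
\end{equation}
This proves the first assertion.

Now let $n^m\to n=n(q^0)$, with resource $j$ unsaturated at $n^m$. The multipliers $q^m$
satisfy $q_j^m=0$. They are bounded: if $q_k^m>0$, some route $i$ through $k$ receives at
least $C_k/I$, so $q_k^m\le\kappa_i(In_i^m/C_k)^\alpha$. A limit point $(\Lambda,q)$ of
$(\Lambda(n^m),q^m)$ satisfies \eqref{eq:kkt} at $n$, with $q_j=0$. Here
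$\hat p=A^Tq^0$, so $\ip{\hat p,\Lambda-\rho}=\ip{q^0,A\Lambda-C}\le0$. By
\eqref{eq:dissipation} and the rank condition, $q^0=q$.
\end{proof}

\subsection{Full state space collapse}

Following \cite{KW}, let $G(n)=F(n)-\Phi(w(n))$. This function is continuous and
nonnegative on $\R_+^I$, and vanishes exactly on $\cM$. Write
\begin{equation}\label{eq:martingale}
N^r(t)=N^r(0)+\int_0^t\bigl(\nu^r-M^r\Lambda(N^r(s))\bigr)\,ds+Z^r(t).
\end{equation}
The martingales $Z_i^r$ are orthogonal and have jumps of size one. Their predictable
variations grow at the bounded rates $\nu_i^r+\mu_i^r\Lambda_i(N^r)$.

\begin{lemma}\label{lem:collapse}
\begin{enumerate}
\item[(a)] Suppose that $G(\hat N^r(0))\to0$ in probability. For all $R$ and $T$, the
supremum of $G(\hat N^r(t))$, over times $t\le T$ before $|\hat N^r|$ exceeds $R$, tends
to zero in probability.
\item[(b)] If each $\hat N^r$ is stationary and $\{\hat N^r(0)\}$ is tight, then
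$G(\hat N^r(0))\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n(t)=N^r(rt)/r$ for $t\le rT$. The oscillation of $Z^r(r\,\cdot)/r$ over a unit
interval has fourth moment $O(r^{-2})$. A union bound over $O(r)$ intervals gives
\[
n(t)=n(s)+\int_s^t\bigl(\nu-M\Lambda(n)\bigr)+o(1),\qquad s\le t\le(s+1)\wedge rT.
\]
Here and below, $o(1)$ tends to zero in probability, uniformly in $s$ and $t$. Let
$\tilde n(t)$ be the right side without the error. Then $w(\tilde n(t))\ge w(n(s))$,
because $A\Lambda\le C$. The function $\Phi$ is continuous and nondecreasing, and $F$ is
continuously differentiable. Applying the chain rule to $F(\tilde n)$, we get, up to and
including the first time that $|n|$ exceeds $R$,
\begin{equation}\label{eq:window}
F(n(t))\le F(n(s))+o(1),\qquad G(n(t))\le G(n(s))-\int_s^t\cD(n)+o(1).
\end{equation}

Fix $\eta>0$. By Lemma~\ref{lem:idle}, $\cD\ge c>0$ on $\{|n|\le R,\ G\ge\eta\}$. With
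probability tending to one, the errors in \eqref{eq:window} are below $\min(c/2,\eta)$.
In each unit interval, either $G$ stays at least $\eta$ or it falls below $\eta$ at some
time. Hence
\[
G(n(k+1))\le\max\{G(n(k))-c/2,\ 2\eta\},
\]
and $G(n(t))\le G(n(k))+\eta$ on $[k,k+1]$. This proves (a).

For (b), fix $R_0$, and choose $R$ so that $F(n)>1+\max_{|n'|\le R_0}F(n')$ whenever
$|n|\ge R$. Choose an integer $k>2\max_{|n|\le R}G(n)/c$. On $\{|n(0)|\le R_0\}$, outside
an event of vanishing probability, \eqref{eq:window} keeps $|n|$ below $R$ until time $k$,
and $G(n(k))\le2\eta$. Since $n(k)$ has the law of $\hat N^r(0)$, tightness gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}(a)]
By \eqref{eq:martingale}, $\hat W^r=\hat W^r(0)+\hat X^r+\hat U^r$, where
\[
\hat X^r(t)=\frac{A(M^r)^{-1}Z^r(r^2t)}r-r(C-A\rho^r)t,\qquad
\hat U^r(t)=r\int_0^t\bigl(C-A\Lambda(\hat N^r(s))\bigr)\,ds.
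\]
The processes $\hat X^r$ are $C$-tight, since their jumps are $O(1/r)$ and their drifts
and predictable variations are uniformly Lipschitz. The norms of $\hat W^r$ and $\hat N^r$
are comparable, and $\hat U_j^r$ increases only when $\hat N^r\in\cN_j$. By
Lemma~\ref{lem:idle} and compactness, bounded points of $\cN_j$ at which $G$ is small are
close to $\cM_j$. So Lemma~\ref{lem:collapse}(a) gives \eqref{eq:errors} in probability.
Therefore $(\hat W^r,\hat X^r,\hat U^r)$ is $C$-tight, and each limit point $(W,X,U)$
solves the Skorohod problem in $\cW$.

In particular, $\sup_{t\le T}|\hat N^r(t)|$ is tight. Lemma~\ref{lem:collapse}(a) and the
continuity of $\Delta$ now give full state space collapse. Dividing
\eqref{eq:martingale} at time $r^2t$ by $r^2$ shows that
$\int_0^t\mu_i^r\Lambda_i(\hat N^r)\,ds\to\nu_it$. So the predictable variation of
$Z_i^r(r^2\,\cdot)/r$ tends to $2\nu_it$. These martingales have bounded fourth moments.
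Hence $X(t)+\theta t$ is a continuous martingale with covariation $\Gamma t$ for the
filtration of $(W,X,U)$, and L\'evy's characterization completes the proof.
\end{proof}

\section{Uniqueness of the diffusion}\label{sec:unique}

In this section we prove Theorem~\ref{thm:diffusion}(b). The drift is zero until the last
paragraph. We work in the smallest family $\mathfrak F$ of domains that contains $\cW$ and
is closed under taking tangent domains at regular points. In each of them an SRBM exists
from every point. For $\cW$ this follows from Theorem~\ref{thm:diffusion}(a) with
$\nu^r=\nu$ and $\mu^r=\mu$, and for the others from Corollary~\ref{cor:compact}(b).
``Harmonic'' refers to the operator $\tr(\Gamma\nabla^2)$.

\subsection{Cusp points are not visited}

We start with a form of Krylov's occupation estimate \cite{Kr80}.

\begin{lemma}\label{lem:occupation}
Let $W$ be an SRBM started from $x$, and let $\sigma$ be the minimum of $R$ and the exit
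time from $B(x,R)$. There is a constant $K_R$, depending only on $R$ and $\Gamma$, such
that for every Borel set $Z$,
\[
\E\int_0^\sigma 1_Z(W(t))\,dt\le K_R\vol(Z\cap B(x,R))^{1/d}.
\]
In particular, $W$ spends zero time in any null set, such as $\partial\cG$.
\end{lemma}

\begin{proof}
Let $g$ be smooth and positive on the closure of $B(x,2R)$. The equation
$\det\nabla^2\phi=g^d$ has a smooth convex solution that vanishes on the boundary of this
ball \cite{CNS}. Aleksandrov's estimate \cite[Lemma~9.2]{GT} and convexity give
$|\phi|+|\nabla\phi|\le K\|g\|_{L^d}$ on $B(x,R)$. The arithmetic--geometric mean
inequality gives $\tr(\Gamma\nabla^2\phi)\ge cg$. Since $U$ is monotone, its variation up
to $\sigma$ is at most $\sqrt d\,(R+|X(\sigma)|)$. It\^o's formula therefore yields
$\E\int_0^\sigma g(W)\,dt\le K_R\|g\|_{L^d}$. Approximation from above gives the claim for
compact $Z$, and inner regularity gives it in general.
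\end{proof}

\begin{lemma}\label{lem:polar}
An SRBM started from a regular point almost surely never visits a cusp point.
\end{lemma}

\begin{proof}
Let $S$ be a stratum of cusp points, let $J$ be the value of $J(\cdot)$ on it, and let
$\eta>0$. Then $S$ is a countable union of compact sets $Z$, each with the following
property: for all sufficiently small $s$, $\vol(\cG\cap B(z,s))\le\eta s^d$ for every
$z\in Z$. We show that such a set is not hit, if $\eta$ is small enough.

Start from $x$ with $\psi_Z(x)=\eps$, and let $\tau$ be the first time that $\psi_Z(W)$
equals $\eps/2$ or $2\eps$. Until $\tau$, \eqref{eq:psi} gives
$\dist(W,Z)\le2(1+H)\eps$. For small $\eps$ it follows that $U\in\R_+^J$. Applying
\eqref{eq:key} with $x_0$ the point of $Z$ nearest to $W(t)$, we get
\[
|U(t)|\le H\bigl(2(1+H)\eps+|X(t)|\bigr),\qquad
\psi_Z(W(t))\ge\eps-|X(t)|,\qquad t\le\tau.
\]
Choose $\delta\in(0,1)$ so that $\sup_{t\le\delta\eps^2}|X(t)|<\eps/2$ with probability at
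least $5/6$. On this event, exit at level $\eps/2$ requires $\tau>\delta\eps^2$. In that
case $W$ stays in $\cG\cap B(x,R\eps)$ until time $\delta\eps^2$, where $R$ depends only
on $H$. This set has volume at most $K\eta\eps^d$. By Lemma~\ref{lem:occupation} and
scaling, the probability of such a stay is at most $K\eta^{1/d}/\delta$. Choose $\eta$ so
that this is at most $1/6$.

Now observe $\log_2\psi_Z(W)$ at its successive passages between adjacent integers. Below
a fixed level, each step is downward with conditional probability at most $1/3$. By the
law of large numbers for martingales, this sequence cannot tend to $-\infty$. So $W$ does
not reach $Z$.
\end{proof}

\subsection{Reduction to Markov families}

Let $\cS(x)$ be the set of laws of SRBMs from $x$. These sets satisfy the hypotheses of
Proposition~\ref{prop:selection}. Compactness is Corollary~\ref{cor:compact}(a). Mixing,
conditioning and pasting preserve the defining properties of the triple $(W,X,U)$. For
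pasting, a law of $W$ can be lifted measurably to a law of the triple, because the
projection between the two sets of laws is continuous and, by Lemma~\ref{lem:compact},
proper.

A \emph{selection} is a Borel strong Markov family with $\PP_x\in\cS(x)$ for all $x$. Two
selections \emph{agree in} an open set $O$ if, from every regular point of $O$, they give
the same law to $W$ stopped on leaving $O$. We use two facts.

First, selections that agree in a neighborhood of each point of $O$ agree in $O$. For open
sets with compact closure in $O$, this follows from the strong Markov property at
successive exits from balls of a small fixed radius. All the exit points are regular by
Lemma~\ref{lem:polar}. One then exhausts $O$.

Second, if all selections agree in $\R^d$, then $\cS(x)$ is a singleton for every regular
$x$. Indeed, Proposition~\ref{prop:selection}, applied to $g$ and $-g$, shows that the
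one-dimensional distributions are determined. Conditioning and Lemma~\ref{lem:polar} then
determine the finite-dimensional distributions.

\subsection{Behavior at a straight edge}

The next proposition extends uniqueness across a linear edge. It also supplies the two
exponents that we need at curved edges.

\begin{proposition}\label{prop:edge}
Let $\cG\in\mathfrak F$ have a nonempty face, and let $L$ be a subspace of its spine with
$\dim L\le d-2$. Suppose that all selections agree in $\R^d\setminus L$. Then the SRBM
from every regular point is unique in law. Moreover, there are $0<\gamma'<\gamma<1$ with
the following properties.
\begin{enumerate}
\item[(a)] Let $h$ be a Borel function on the regular points, with
$|h(x)|\le K(1+|x|)^\gamma$ and $h(x)=\E_x\int_0^\infty e^{-t}h(W(t))\,dt$ for all
regular $x$. Then $h$ is constant.
\item[(b)] There are $R>1$ and an open ball $B$, with closure $\bar B\subset\Int\cG$, such
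that for all $x\in\bar B$,
\[
\PP_x(W\text{ enters }RB\text{ before it hits }L)>R^{-\gamma'}.
\]
Here $RB=\{Rx:x\in B\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y$ and $Y$ for the projections of $x$ and $W$ on $L^\perp$, and let $\tau_s$ be the
first time that $|Y|=s$. Every nonempty face contains $L$, so $L\subset\partial\cG$.
Brownian scaling and translation along $L$ map selections to selections. The common law up
to $\tau_0$ therefore respects both operations.

\medskip\noindent\emph{Step 1: a spectral gap.}
Let $\Sigma$ be the set of regular points on the unit sphere of $L^\perp$, and fix
$y^*\in\Sigma\cap\Int\cG$. For bounded Borel $\phi$ on $\Sigma$, define
\[
\cK\phi(y)=\E_y[\phi(Y(\tau_2)/2);\ \tau_2<\tau_0].
\]
Then $\cK^n$ is given by the same formula with $2^n$ in place of $2$. As a function of the
starting point, the right side is harmonic on $\Omega=\Int\cG\cap\{|y|<2\}$. This set is
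connected, because $\Int\cG$ is a connected cone.

For each $\eta\in(0,1)$ there is a compact set $Q_\eta\subset\Omega$ that is hit before
$\tau_0\wedge\tau_2$ with probability at least $1-\eta$, from every point of $\Sigma$. To
see this, use Corollary~\ref{cor:compact}(a) to choose $t\in(0,1]$ such that $W$ moves
less than $1/2$ during $[0,t]$ with probability at least $1-\eta/2$. By
Lemma~\ref{lem:occupation}, the probability that it does so while staying within a
sufficiently small distance of $\partial\cG$ is at most $\eta/2$.

Harnack's inequality on $Q_\eta\cup\{y^*\}$ now gives, for $\phi\ge0$ and $y\in\Sigma$,
\begin{equation}\label{eq:harnack}
c\,\cK\phi(y^*)\le\cK\phi(y)\le K_\eta\,\cK\phi(y^*)+\eta\sup\phi.
\end{equation}
Let $\underline p_n$ and $\overline p_n$ be the infimum and supremum of $\cK^n1$. Brownian
motion can follow the ray through $y^*$, so $\underline p_1>0$. Take
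$\eta=\underline p_1/2$. Then
$\overline p_{n+1}\le K\underline p_{n+1}+\eta\overline p_n$ and
$\underline p_{n+1}\ge\underline p_1\underline p_n$, so the ratios
$\overline p_n/\underline p_n$ are bounded. Since $\overline p_n$ is submultiplicative and
$\underline p_n$ is supermultiplicative, there is $\lambda\in(0,1]$ with
\begin{equation}\label{eq:lambda}
c\lambda^n\le\cK^n1\le K\lambda^n.
\end{equation}

As in \cite{CK24}, consider the Markov kernels
$\phi\mapsto\cK(\phi\,\cK^n1)/\cK^{n+1}1$. The $n$th kernel sends $\cK^n\phi/\cK^n1$ to
$\cK^{n+1}\phi/\cK^{n+1}1$. By \eqref{eq:harnack} and \eqref{eq:lambda}, all its rows
dominate one measure whose mass is bounded below, uniformly in $n$. So the ranges of the
functions $\cK^n\phi/\cK^n1$ lie in nested intervals that shrink geometrically. Hence there
are a probability measure $\chi$ on $\Sigma$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:gap}
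|\cK^n\phi-\chi(\phi)\,\cK^n1|\le2\vartheta^n\sup|\phi|\;\cK^n1.
\end{equation}

\medskip\noindent\emph{Step 2: $\lambda>1/2$.}
Let $J=J(0)$, the set of indices of the nonempty faces. By \eqref{eq:key},
$L\cap\R_+^J=\{0\}$. So there is a linear form $\ell$ that vanishes on $L$ and has
$\ell(e_j)\ge1$ for $j\in J$. The increments of $\ell(W)$ dominate those of $\ell(X)$, and
$|\ell(W)|\le K|Y|$. Thus, from any point with $|y|\le R$, level $R$ is reached within time
$R^2$ with probability bounded below. It follows that
\begin{equation}\label{eq:exit}
\E\tau_R\le KR^2,\qquad \E|X(\tau_R)|+\E|U(\tau_R)|\le KR,
\end{equation}
where we used $|U|\le\ell(U)=\ell(W-W(0)-X)$.

Now let $x$ be regular with $0<|y|<R$. Put $\tau=\tau_0\wedge\tau_R$ and
$p=\PP_x(\tau_R<\tau_0)$. The function $\psi_L$ is convex and nondecreasing in the
directions of reflection, so $\psi_L(W)$ is a submartingale. By \eqref{eq:psi},
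$|y|\le(1+H)Rp$. Next, $\E|U(\tau)|\le\E\ell(W(\tau))-\ell(x)\le KRp$. Finally, since
$\dim L^\perp\ge2$, we have $\tr(\Gamma\nabla^2|y|)\ge c/|y|$. Apply It\^o's formula to
$|Y|$ until $\tau_s\wedge\tau_R$, and let $s\downarrow0$. As $\E|Y(\tau)|=Rp$, we obtain
\begin{equation}\label{eq:cost}
\E|U(\tau)|+\E\int_0^\tau\frac{dt}{|Y(t)|}\le KRp.
\end{equation}

Take $x\in\Sigma$ and $R=2^n$. After reaching level $2^k$, the process $|Y|$ needs expected
time at least $c4^k$ to leave $(2^{k-1},2^{k+1})$, by Corollary~\ref{cor:compact}(a) and
scaling. So \eqref{eq:cost} and \eqref{eq:lambda} give
$\sum_{k=0}^{n-1}(2\lambda)^k\le K(2\lambda)^n$ for all $n$. This forces $2\lambda>1$. We
can therefore choose the exponents so that
\begin{equation}\label{eq:exponents}
1/\lambda<2^{\gamma'}<2^\gamma<\min\{2,\ 1/(\lambda\vartheta)\}.
\end{equation}

\medskip\noindent\emph{Step 3: uniqueness.}
Consider any selection, started from a point of $L$. We claim that $Y(\tau_R)/R$ has law
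$\chi$. Let $y_k$ be the values of $Y/|Y|$ at the ends of the successive passages of $|Y|$
from $0$ to $2^{-n}R$ before $\tau_R$. Exactly one of these passages is followed by a visit
to level $R$ before the next visit to $0$. Hence
\[
\E\phi(Y(\tau_R)/R)=\E\sum_k\cK^n\phi(y_k),\qquad 1=\E\sum_k\cK^n1(y_k).
\]
Use \eqref{eq:gap} and let $n\to\infty$ to obtain the claim.

Fix $\delta>0$, and delete the time intervals in which $|Y|$ passes from $0$ to $\delta$,
each beginning at the first return to $L$ after the preceding one. The remaining pieces run
from level $\delta$ until they hit $L$. Up to translation along $L$, they are independent
and identically distributed, until one of them has infinite length. By the claim, their law
does not depend on the selection. Concatenate them, translating along $L$ so that the
$L$-component is continuous and starts at $W(0)$. The law of the resulting process
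$W^\delta$ does not depend on the selection.

Let $\delta=2^{-n}R$. By \eqref{eq:lambda}, the expected number of deleted intervals before
$\tau_R$ is at most $K\lambda^{-n}$. By \eqref{eq:exit}, their expected total duration is at
most $K\delta^2\lambda^{-n}$, and the expected sum of the displacements of $W$ across them
is at most $K\delta\lambda^{-n}$. Both bounds tend to zero, since $2\lambda>1$. As $W$ is
continuous and $\tau_R\to\infty$ when $R\to\infty$, it follows that $W^\delta\to W$ locally
uniformly in probability along dyadic $\delta$. So all selections coincide from $L$, and by
the strong Markov property they agree in $\R^d$.

\medskip\noindent\emph{Step 4: proof of (a).}
By \eqref{eq:linear}, $\E_x|W(t)|^2\le K(|x|^2+t)$. The function $m(t)=\E_xh(W(t))$
satisfies $m(t)=e^t\int_t^\infty e^{-s}m(s)\,ds$, so it is constant. By the strong Markov
property, $h(x)=\E_xh(W(\sigma))$ for every bounded stopping time $\sigma$.

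Let $z\in L$, and let $W$ start from $x$. Then $W+z$ is an SRBM from $x+z$. By Girsanov's
theorem, $W(s)+z(s\wedge t)/t$ is an SRBM from $x$ under the measure with density
\[
\mathcal E_t=\exp\bigl(-\ip{z,\Gamma^{-1}X(t)}/t-\ip{z,\Gamma^{-1}z}/(2t)\bigr).
\]
We have $\E(1-\mathcal E_t)^2=O(1/t)$ as $t\to\infty$. Uniqueness and the Cauchy--Schwarz
inequality give
\[
|h(x+z)-h(x)|=\bigl|\E_x[(1-\mathcal E_t)h(W(t)+z)]\bigr|=O(t^{(\gamma-1)/2})\to0.
\]
So $h$ depends only on $y$. It is then bounded on $\{|y|\le R\}$, and we may stop at
$\tau_R$ or at $\tau_0\wedge\tau_R$. Subtract a constant so that $h=0$ on $L$, and put
$h_R(y)=h(Ry)$ on $\Sigma$. By Step 3, $\chi(h_R)=\E_0h(W(\tau_R))=0$. For $y\in\Sigma$ and
fixed $s>0$, \eqref{eq:lambda} and \eqref{eq:gap} give
\[
|h(sy)|=|\cK^nh_{2^ns}(y)|=O\bigl((\lambda\vartheta2^\gamma)^n\bigr).
\]
This tends to zero by \eqref{eq:exponents}.

\medskip\noindent\emph{Step 5: proof of (b).}
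Let $B$ be a ball around $y^*$ with closure in $\Int\cG\cap\{1/2<|y|<2\}$. Let $x\in\bar B$
and $R=2^n$, and define $\tau$ and $p$ as in Step 2. Then $p\ge c\lambda^n$. By
\eqref{eq:cost}, $\E|U(\tau)|\le KRp$ and $\E|X(\tau)|^2\le K\E\tau\le KR^2p$. So, for a
sufficiently large constant $K_1$,
\[
\PP_x(\tau_R<\tau_0,\ |W(\tau_R)|\le K_1R)\ge p/2.
\]
From a regular point with $|y|=1$ and norm at most $K_1$, the process hits the compact set
$Q_{1/2}+\{z\in L:|z|\le K_1\}\subset\Int\cG$ before $L$ with probability at least $1/2$.
From there, Brownian motion enters $B$ without leaving the connected set $\Int\cG$ with
probability bounded below. By scaling, the probability in (b) is at least $c\lambda^n$. By
\eqref{eq:exponents}, this exceeds $R^{-\gamma'}$ for large $n$.
\end{proof}

\subsection{Behavior at a curved edge}

\begin{proposition}\label{prop:curved}
Let $S\subset\partial\cG$ be a stratum of regular points of $\cG\in\mathfrak F$, with
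$\dim S\le d-2$. Suppose that in the tangent domain at each point of $S$, the SRBM from
every regular point is unique in law. Let $O$ be an open ball in which $S\cap O$ is
relatively closed. If two selections $\PP$ and $\PP'$ agree in $O\setminus S$, then they
agree in $O$.
\end{proposition}

\begin{proof}
\emph{Step 1: a maximum on the edge.}
By Corollary~\ref{cor:compact}(a), there are $t_m\in(0,1/m]$ such that every SRBM started in
$O$ moves more than $1/m$ during $[0,t_m]$ with probability at most $1/m$. Choose a locally
bounded Borel function $V\ge0$ on $O$ with $V(x)\ge m/t_m$ whenever
$\dist(x,\partial O)\le2/m$. Fix $\delta,\eta>0$ and a continuous $g$ with $|g|\le1$. Put
$k=\delta+\eta V$, let $\tau_O$ be the exit time from $O$, and define, for regular $x$,
\[
v(x)=\E_x\int_0^{\tau_O}\exp\Bigl(-\int_0^tk(W(s))\,ds\Bigr)g(W(t))\,dt.
\]
Define $v'$ in the same way from $\PP'$. Both functions are bounded and vanish outside $O$.
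They tend to zero at $\partial O$, since $|v(x)|\le t_m+(1/m+e^{-\eta m})/\delta$ when
$\dist(x,\partial O)\le1/m$.

It suffices to prove that $v=v'$. Indeed, letting $\eta\downarrow0$ then shows that the two
processes killed at $\tau_O$ have the same resolvents, and hence the same law. Let $D=v-v'$,
and suppose, by symmetry, that $\bar D=\sup D>0$. If $\sigma$ is the exit time from an open
subset of $O\setminus S$ whose closure lies in $O$, then for $x$ in that subset,
\begin{equation}\label{eq:difference}
D(x)=\E_x\Bigl[\exp\Bigl(-\int_0^\sigma k(W)\,ds\Bigr)D(W(\sigma))\Bigr].
\end{equation}
Apply this to small balls. Since $k\ge\delta$, Corollary~\ref{cor:compact}(a) shows that
$\sup D<\bar D$ on each compact subset of $O\setminus S$. So a maximizing sequence for $D$
has a limit point $x_0\in S\cap O$.

Let $\cT$ be the tangent domain at $x_0$, and $L$ the tangent space of $S$ there.
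Proposition~\ref{prop:edge} applies to $\cT$ and $L$, and provides $\gamma,\gamma',R,B$.
Choose $\eps_0$ so that \eqref{eq:linear} holds and $O_0=B(x_0,\eps_0)$ has closure in $O$.
Since $k$ is bounded on $O_0$,
\begin{equation}\label{eq:meanvalue}
|v(x)-\E_xv(W(\sigma))|\le K\E_x\sigma
\end{equation}
for every stopping time $\sigma\le\tau_{O_0}$.

\medskip\noindent\emph{Step 2: an upper bound at the maximum.}
Let $\omega(\eps)$ be the supremum of $|v(x)-v(x_0)|$ over regular $x$ with
$|x-x_0|\le\eps$. We claim that $\omega(\eps)\le K\eps^\gamma$. Suppose not. Choose
$\eps_m\ge1/m$ with
\[
\eps_m^{-\gamma}\omega(\eps_m)\ge\tfrac12\sup_{\eps\ge1/m}\eps^{-\gamma}\omega(\eps).
\]
These numbers tend to infinity, so $\eps_m\to0$. On the regular points of
$(\cG-x_0)/\eps_m$, put
\[
v_m(x)=\frac{v(x_0+\eps_mx)-v(x_0)}{\omega(\eps_m)}.
\]
Then
\begin{equation}\label{eq:normalized}
v_m(0)=0,\qquad\sup_{|x|\le1}|v_m(x)|=1,\qquad|v_m(x)|\le2(1\vee|x|)^\gamma.
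\end{equation}
Let $W^m(t)=(W(\eps_m^2t)-x_0)/\eps_m$ and $\sigma_m=\tau_{O_0}/\eps_m^2$. For $v_m$ and
$W^m$, inequality \eqref{eq:meanvalue} holds with the constant
$K\eps_m^2/\omega(\eps_m)$, which tends to zero.

Consider a closed ball in $\Int\cT$. By Lemma~\ref{lem:tangent}(b), for large $m$ the
process $W^m$ is a Brownian motion inside this ball. So $v_m$ differs there by $o(1)$ from a
harmonic function, and these harmonic functions are uniformly bounded. Along a subsequence,
$v_m$ therefore converges locally uniformly on $\Int\cT$ to a continuous function $h$.

Now let $x_m$ be regular points of the magnified domains, with $x_m\to x\in\cT$, and start
$W^m$ from $x_m$. By \eqref{eq:meanvalue},
\[
v_m(x_m)=\E\int_0^\infty e^{-t}v_m(W^m(t\wedge\sigma_m))\,dt+o(1).
\]
By Corollary~\ref{cor:compact}(b), along a further subsequence $W^m$ converges in
distribution to an SRBM $W^\infty$ in $\cT$ from $x$, and $\sigma_m\to\infty$ in
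probability. The limit lies in $\Int\cT$ at almost all times. The integrands are uniformly
integrable, by \eqref{eq:linear} and \eqref{eq:normalized}. Hence
\begin{equation}\label{eq:blowup}
v_m(x_m)\to\E\int_0^\infty e^{-t}h(W^\infty(t))\,dt.
\end{equation}
Taking $x_m=x\in\Int\cT$ gives the identity in Proposition~\ref{prop:edge}(a) at interior
points. Use that identity to define $h$ at the regular boundary points of $\cT$. This does
not change the integrals, and by \eqref{eq:linear} it preserves the order of growth. So $h$
is constant. By \eqref{eq:blowup}, $v_m(x_m)$ tends to this constant for every bounded
sequence $(x_m)$. This contradicts the first two relations in \eqref{eq:normalized}, and
proves the claim.

The claim applies equally to $v'$. Therefore $D(x_0)=\bar D$, and the nonnegative function
$\varphi=\bar D-\max(D,0)$ satisfies
\begin{equation}\label{eq:upper}
\varphi(x)\le K|x-x_0|^\gamma.
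\end{equation}

\medskip\noindent\emph{Step 3: a lower bound at the maximum.}
Put $B_\eps=x_0+\eps\bar B$. For all sufficiently small $\eps$, we have
$B_\eps\subset O_0\cap\Int\cG$, and we claim that
\begin{equation}\label{eq:escape}
\PP_x(W\text{ hits }B_{R\eps}\text{ before it leaves }O_0\setminus S)\ge R^{-\gamma'},
\qquad x\in B_\eps.
\end{equation}
If not, magnify a sequence of counterexamples with $\eps\to0$. A subsequence converges in
distribution to the SRBM in $\cT$ from a point of $\bar B$, and we may assume that the
convergence is almost sure. A limit path that enters the open ball $RB$ before hitting $L$
stays, until it has entered, in a compact set disjoint from $L$. For small $\eps$, the set
$(S-x_0)/\eps$ avoids a neighborhood of this compact set. So Fatou's lemma and
Proposition~\ref{prop:edge}(b) give a contradiction.

Let $m(\eps)=\inf_{B_\eps}\varphi$, which is positive for small $\eps$ by Step 1. By
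\eqref{eq:difference}, $\varphi(x)\ge\E_x\varphi(W(\sigma))$, where $\sigma$ is the exit
time from $O_0\setminus(S\cup B_{R\eps})$. So \eqref{eq:escape} gives
$m(\eps)\ge R^{-\gamma'}m(R\eps)$. Iterating, $m(\eps)\ge c\eps^{\gamma'}$ along a sequence
$\eps\to0$. Since $\gamma'<\gamma$, this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diffusion}(b)}

We prove uniqueness from regular points in every $\cG\in\mathfrak F$, by induction on the
codimension of the spine $L_0$. If $\cG$ has no nonempty face, then $W$ is a Brownian motion
and there is nothing to prove. This covers codimension zero.

Fix two selections. Let $\Xi\subset\partial\cG$ be the closed set of points that have no
neighborhood in which they agree. Suppose that $\Xi$ is nonempty, and let $S$ be a stratum
of largest dimension that meets it. Then $S\subset\partial\cG$. Take a small ball $O$ around
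a point $x\in S\cap\Xi$, such that $O$ meets no other stratum of dimension at most $\dim S$.
Then $S\cap O$ is relatively closed in $O$, and the selections agree in $O\setminus S$. We
exclude three cases.

\begin{enumerate}
\item[(i)] \emph{$S$ consists of cusp points.} By Lemma~\ref{lem:polar} it is never visited,
so the selections agree in $O$.

\item[(ii)] \emph{$\dim S=d-1$.} By Lemma~\ref{lem:tuple}(a), $J(x)$ is a single index $j$,
and $\partial\cG$ coincides with $S$ near $x$. By \eqref{eq:key},
$\dist(x-se_j,\cG)\ge s/H$ for $s>0$, so $e_j$ is transversal to $S$. Since $\Int\cG$ is
dense, $\cG$ is locally of the form $\{w_j\ge g(w_{-j})\}$, where $w_{-j}$ denotes the other
coordinates and $g$ is smooth. Near $x$, $W_{-j}$ moves with $X_{-j}$, and $W_j-g(W_{-j})$
solves a one-dimensional Skorohod problem. So $W$ is determined by $X$, and the selections
agree near $x$.

\item[(iii)] \emph{$S$ consists of regular points and $\dim L_0<\dim S\le d-2$.} By
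Lemma~\ref{lem:tangent}(a), the induction hypothesis applies to the tangent domains along
$S$. By Proposition~\ref{prop:curved}, the selections agree in $O$.
\end{enumerate}

Each case contradicts $x\in\Xi$. The only remaining possibility is that $S=L_0$ and
$\dim L_0\le d-2$. Thus all selections agree in $\R^d$ if $\dim L_0\ge d-1$, and they agree
in $\R^d\setminus L_0$ otherwise. In the latter case, Proposition~\ref{prop:edge} completes
the induction.

It remains to restore the drift. The process $W$ spends zero time on $\partial\cW$, and $U$
increases only there. So $X=\int1_{\Int\cW}(W)\,dW$, and the joint law of $(W,X)$ is also
unique. Girsanov's theorem turns an SRBM with drift $-\theta$ into a driftless one, by a
density that is a positive function of $X$ on each bounded time interval. Hence uniqueness,
Lemma~\ref{lem:polar}, and the last assertion of Lemma~\ref{lem:occupation} hold for every
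drift. The final statement of the theorem follows by conditioning on $W(0)$. \qed

\section{Exponential tail bound on the diffusion scale}\label{sec:tail}

From now on, $\theta>0$. The bounds in \cite{STZ} use the norm $\cL=F^{1/(\alpha+1)}$ as a
Lyapunov function. For $\alpha<1$ its second derivatives are large when some route has few
flows, which causes the threshold $\eps^{-1/\alpha}$. We replace $\cL$, near the invariant
manifold, by a smooth function of the workload alone.

\subsection{A drift inequality}

\begin{lemma}\label{lem:drift}
There are $c>0$ and a function $V$ on $\R_+^I$, homogeneous of degree one and smooth and
positive away from the origin, with the following property. For all large $r$, the function
$V^r(n)=V(M(M^r)^{-1}n)$ satisfies
\[
\ip{\nabla V^r(n),\ \nu^r-M^r\Lambda(n)}\le-c/r,\qquad n\ne0.
\]
\end{lemma}

\begin{proof}
With $b_i=\rho_i\mu_i^{-1}\kappa_i^{-\beta}$, Lagrangian duality gives
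\[
\Phi(w)=\max_{q\ge0}\Bigl\{\ip{q,w}-\frac\alpha{\alpha+1}\sum_ib_i\ip{a_i,q}^{1+\beta}\Bigr\},
\qquad w\in\R^d.
\]
The objective is strictly concave. So $\Phi$ is continuously differentiable, and its
gradient is the maximizer. In particular, $\nabla\Phi(w(n(q)))=q$. The function
$\cL_0=\Phi^{1/(\alpha+1)}$ is homogeneous of degree one. On $\R_+^d\setminus\{0\}$ it is
positive, with a nonzero nonnegative gradient, and $\partial_j\cL_0=0$ on
$\cW_j\setminus\{0\}$. The ratio $\varrho(n)=\cL_0(w(n))/\cL(n)$ is at most one, with
equality exactly on $\cM$.

Choose $\delta,c_0>0$ so that, on $\R_+^d\setminus\{0\}$,
\[
\delta\ip{\mathbf1,w}\le\cL_0(w)/4,\qquad\ip{\theta,\nabla\cL_0(w)-\delta\mathbf1}\ge2c_0.
\]
By Lemma~\ref{lem:idle} and compactness, there is $\eta\in(0,1/8)$ such that
\begin{equation}\label{eq:nearface}
\partial_j\cL_0(w(n))\le\delta/2\qquad
\text{if } n\in\cN_j\setminus\{0\}\text{ and }\varrho(n)\ge1-4\eta.
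\end{equation}
Let $V_1(w)$ and $V_2(n)$ be smooth away from the origin and homogeneous of degree one, and
let them approximate
\[
\cL_0(w)-\delta\ip{\mathbf1,w}\qquad\text{and}\qquad
(1-2\eta)\cL(n)-\delta\ip{\mathbf1,w(n)},
\]
together with their gradients, on the nonnegative parts of the unit spheres. In what follows
the approximation is taken sufficiently close, and then $r$ sufficiently large. Both
functions are positive. Put $\tilde n=M(M^r)^{-1}n$ and $\zeta=M(\rho^r-\Lambda(n))$. The
quantity to be bounded is the derivative of $V$ at $\tilde n$ in the direction $\zeta$.

Suppose that $\varrho(n)\ge1-4\eta$. The derivative of $V_1\circ w$ is
\[
-\ip{\nabla V_1(w(\tilde n)),C-A\rho^r}+\ip{\nabla V_1(w(\tilde n)),C-A\Lambda(n)}.
\]
The first term is at most $-c_0/r$. The second is nonpositive, because by
\eqref{eq:nearface} we have $\partial_jV_1(w(\tilde n))\le0$ for every unsaturated
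resource $j$.

Suppose that $\varrho(n)\le1-\eta$. The function approximated by $V_2$ has derivative at
$n$, in the direction $\nu-M\Lambda(n)$, at most
$-(1-2\eta)\cD(n)/((\alpha+1)\cL(n)^\alpha)$. By Lemma~\ref{lem:idle} and homogeneity, this
is bounded above by a negative constant. The same is then true of the derivative of $V_2$ at
$\tilde n$ in the direction $\zeta$.

Finally, take a smooth convex function $\phi$ with $\phi(t)=|t|$ for $|t|\ge\eta/4$, and
define the smoothed maximum
\[
\operatorname{smax}(a,b)=\frac{a+b}2\Bigl(1+\phi\Bigl(\frac{a-b}{a+b}\Bigr)\Bigr),
\qquad a,b>0.
\]
Since $|\phi'|\le1$ and $\phi(t)\ge|t|$, its partial derivatives are nonnegative and sum to
at least one. Let $V=\operatorname{smax}(V_1\circ w,V_2)$. Up to arbitrarily small multiples
of $\cL(n)$, the difference of the two arguments at $\tilde n$ is
$(\varrho(n)-1+2\eta)\cL(n)$, and their sum is at most $2\cL(n)$. So near $\tilde n$ we have
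$V=V_1\circ w$ if $\varrho(n)>1-\eta$, and $V=V_2$ if $\varrho(n)<1-4\eta$. In the remaining
range both derivative bounds hold. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

Let $\tilde V=(1+(V^r/r)^2)^{1/2}$. This function is continuously differentiable. By
homogeneity, $|\nabla\tilde V|\le K/r$, and $|\nabla^2\tilde V|\le K/(r^2\tilde V)$ away from
the origin. Let $\mathcal Q^r$ be the generator of $N^r$, and let $f=e^{s\tilde V}$ with
$0<s\le1$. The jump rates are bounded, so Taylor's formula and Lemma~\ref{lem:drift} give
\[
r^2\mathcal Q^rf\le sf\Bigl(-c\,\frac{V^r}{r\tilde V}+\frac K{\tilde V}+Ks\Bigr).
\]
Fix $s$ small. The bracket is then below a negative constant once $\tilde V$ exceeds a
constant. Hence $r^2\mathcal Q^rf\le K-cf$, with constants that do not depend on $r$. By
Dynkin's formula, starting from the empty state,
\[
\limsup_{t\to\infty}\frac1t\int_0^t\E f(N^r(t'))\,dt'\le K/c.
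\]
By ergodicity and Fatou's lemma, the stationary mean of $f$ is at most $K/c$. Since
$\tilde V(n)\ge c|n|/r$, the theorem follows. \qed

\section{Interchange of limits ($\alpha>0$)}\label{sec:interchange}

We now combine the transient and stationary results.

\begin{proof}[Proof of Theorem~\ref{thm:interchange}]
By Theorem~\ref{thm:tail}, the sequence $(\pi^r)$ is tight. Let $\pi$ be the limit of a
subsequence, and run the corresponding networks in steady state. By
Lemma~\ref{lem:collapse}(b), $\pi$ is carried by $\cM$. By Theorem~\ref{thm:diffusion}(a),
along a further subsequence $(\hat W^r,\hat N^r)$ converges to $(W,\Delta(W))$, where $W$ is
a stationary SRBM. If $\hat\eta$ is the law of $W(0)$, then $\pi$ is the image of $\hat\eta$
under $\Delta$.

Any stationary SRBM spends zero time on $\partial\cW$, so its marginal law is carried by
$\Int\cW$. By Theorem~\ref{thm:diffusion}(b), the SRBMs from regular points form a Markov
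process on the regular points, and the marginal law is invariant for this process. From any
regular point, $W$ is in the interior at almost all times. From an interior point, its
transition law dominates that of Brownian motion with drift killed on $\partial\cW$, which
has a positive density on the connected set $\Int\cW$. Thus $\PP_x(W(1)\in Z)>0$ for every
regular $x$ and every Borel $Z\subset\cW$ of positive volume.

The chain $(W(k))_{k\ge0}$ is therefore aperiodic, and irreducible with respect to Lebesgue
measure on $\cW$. For such a chain, an invariant probability measure is unique, its null sets
are null for the irreducibility measure, and the chain converges to it in total variation
from almost every starting point \cite[Chapters~10 and~13]{MT}. So $\hat\eta$ is the unique
stationary distribution, and convergence holds outside a set of volume zero. From any regular
point, $W$ spends zero time in that set, so convergence holds from every regular point. It
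holds along all real times, because the total variation distance to $\hat\eta$ is
nonincreasing.

Every limit point of $(\pi^r)$ thus equals $\hat\pi$, and $\pi^r\to\hat\pi$ weakly.
Theorem~\ref{thm:tail} gives the uniform integrability needed for the convergence of moments.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The heavy-traffic approximation of a bandwidth-sharing network is valid for every weighted
$\alpha$-fair policy, both in steady state and over finite time intervals from regular
initial states. The proof does not need the faces of the workload cone to be smooth up to
their edges. It rests on inequality \eqref{eq:key}, which survives magnification, and on the
gap between the two exponents in Proposition~\ref{prop:edge}.

We do not know whether the SRBM is unique in law when it starts at a cusp point. We have also
kept the Poisson arrivals and exponential file sizes of \cite{STZ}, so the extensions to other
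distributions that are known for $\alpha=1$ are not covered. Finally, curved cones also arise
for switches under maximum-weight-$\alpha$ scheduling (see the discussion in \cite{Co}), and
it would be of interest to know whether the present method applies there.

\end{document}
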